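# Geometric Sensor-Cover and Domatic-Partition: Inapproximability via Decision Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the packing counterparts of geometric set-cover and dominating-set. In the sensor-cover problem, a family of disks must be split into as many covers of a given point set as possible. In the domatic-partition problem, it must be split into as many dominating sets as possible.

A single minimum cover or dominating set of disks can be approximated within $1+\varepsilon$ by local search. Constant-factor algorithms are known for sensor-cover with translates of a convex polygon, and for domatic-partition of unit disk graphs. For sensor-cover with unit disks, the case that motivated the problem, the existence of such an algorithm has remained open.

We prove that there is none unless P = NP. For every constant $k$, it is NP-hard to distinguish families of unit disks that split into $k$ covers from families that do not split into two. For disks of arbitrary radii, we prove under the Exponential Time Hypothesis that neither problem can be approximated within $o(\log n/\log\log n)$. Thus the $O(\log n)$-approximation for arbitrary set systems is optimal for disks, up to a $\log\log n$ factor.

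## 1 Introduction

### 1.1 Problems Studied

Let $\mathcal P$ be a finite set of points in the plane, called *targets*, and let $\mathscr S$ be a finite family of closed disks. A *cover* is a subfamily whose union contains $\mathcal P$. The *sensor-cover* problem asks for the largest number $\operatorname{opt}(\mathcal P,\mathscr S)$ of pairwise disjoint covers. If each disk is the range of a sensor with a battery for one time slot, this is the number of slots for which all targets can be monitored [2, 8].

The *domatic-partition* problem asks for the largest number of pairwise disjoint dominating sets of a graph. This is its *domatic number*. We consider intersection graphs of disks.

### 1.2 Decision Trees

The known constant-factor algorithms compare their output with the *load*, the least number of objects that contain a target. Pach and Pálvölgyi [12] showed that this cannot work for unit disks: the load can be arbitrarily large while the optimum is 1. Their result leaves room for algorithms that use a better bound on the optimum.

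Their example can be read as a decision tree that inspects a red/blue coloring of the disks and finds a monochromatic target. We use larger decision trees, which are guaranteed to find such a target only when a given formula is unsatisfiable.

### 1.3 Our Results

Ordinary planar gadgets do not produce a large gap. Every target must lie in at least $k$ disks, and this gives a two-coloring enough freedom to break them. We overcome this in two steps.

First, we nest many copies of a formula in one tree, called the *station*. A two-coloring may break a gadget in a copy, but it is then sent to a deeper copy, where it is closer to creating a monochromatic target. Hence it must leave some copy intact.

Second, we connect the outputs of the station by long *wires* that no two-coloring can break. These perform a binary search along their length, so they have polynomial size. For unit disks a wire can turn only by a tiny angle at a time, and a further recursion is needed to make it turn around.

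Below, $n$ is the total number of disks and targets, $c>0$ is an absolute constant, and ETH is the Exponential Time Hypothesis [10].

**Theorem 1.** *For every fixed $k\ge2$, it is NP-hard to distinguish instances of sensor-cover with unit disks that have $\operatorname{opt}\ge k$ from those that have $\operatorname{opt}\le1$. Moreover, there is no polynomial-time $c(\log n)^{1/3}$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{O(\log^3 n)})$.*

**Theorem 2.** *Under ETH, sensor-cover with disks has no polynomial-time $(c\log n/\log\log n)$-approximation.*

**Theorem 3.** *For every fixed $k\ge4$, it is NP-hard to distinguish disk graphs of domatic number at least $k$ from those of domatic number at most $3$. This holds even if the disks are given and have only two radii. Under ETH, domatic-partition of disk graphs has no polynomial-time $(c\log n/\log\log n)$-approximation.*

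By exchanging targets and centers, Theorem 1 also applies to splitting a point set into hitting sets for given unit disks.

### 1.4 Related Works

**Set-Cover and Dominating-Set:** Local search gives a PTAS for hitting disks [11] and for dominating-set in disk graphs [7]. De and Lahiri [4] proved that it gives a PTAS for dominating-set with convex homothets, and for set-cover with convex pseudodisks. Their paper is our starting point. Our results show that the packing versions of both of their problems are hard to approximate already for disks.

**Sensor-Cover:** For arbitrary set systems the approximability is $\Theta(\log n)$, by Feige et al. [6]. Buchsbaum et al. [2] studied geometric ranges. Aloupis et al. [1] obtained a constant factor for translates of a centrally symmetric convex polygon, and Gibson and Varadarajan [8] extended it to every convex polygon. See [3] for a recent survey of the underlying decomposition questions. To our knowledge, no super-constant hardness was known for disks.

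The switch of Section 3 is the hypergraph of Pálvölgyi [13]. Lemma 5 extends its realization by unit disks, due to Pach and Pálvölgyi [12], from one layer of disks to many.

**Domatic-Partition:** General graphs admit a $(1+o(1))\ln n$-approximation, which is essentially optimal [6]. Pandit, Pemmaraju and Varadarajan [14] gave a constant factor for unit disk graphs. By Theorem 3, their result does not extend to two radii.

### 1.5 Organization

Section 2 presents the reduction and states two wiring lemmas, from which Theorems 1 and 2 follow. Section 3 develops the tools common to both lemmas. Sections 4 and 5 prove the lemmas for unit disks and for arbitrary disks. Section 6 treats domatic-partition.

### 1.6 Notation and Preliminaries

We write $[k]=\{1,\dots,k\}$ and assume $k\ge2$. Under a coloring by $[k]$, a set is *rainbow* if it contains every color. A target is called rainbow, or monochromatic, if the set of disks containing it is. Thus $\operatorname{opt}\ge k$ exactly when some $k$-coloring makes every target rainbow. Likewise, $\operatorname{opt}\le1$ exactly when every red/blue coloring has a monochromatic target.

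**Definition 1.** A *decision tree* is an ordered rooted tree with three kinds of nodes.

- A *test* has an even integer level, a *lower* (left) child and an *upper* (right) child.
- A *fork* has one or two children.
- A *leaf* has an odd integer level.

We write $\langle\ell;A,B\rangle$ for a test of level $\ell$ with lower subtree $A$ and upper subtree $B$. This test *covers* the leaves of level $\ell-1$ in $A$ and the leaves of level $\ell+1$ in $B$. The *trace* $\operatorname{tr}(z)$ of a leaf $z$ is the set of tests that cover it.

Tests will become disks. We color the odd levels alternately: red if $\ell\equiv1$, and blue if $\ell\equiv3\pmod4$. Under a red/blue coloring of the tests, a leaf is *dead* if every test in its trace has the color of the leaf's level.

Such a coloring defines a *walk* from the root. At a fork, the walk enters all children. At a test of level $\ell$, it enters the upper child if the test has the color of level $\ell+1$. Otherwise the test has the color of level $\ell-1$, and the walk enters the lower child. The following is immediate.

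**Property 1.** *The walk reaches at least one leaf, and every leaf that it reaches is dead.*

## 2 The Reduction

### 2.1 A Selection Problem

A *selection instance* is a row of $m\ge2$ *ports*, each marked upper or lower. The row is divided into intervals called *groups*. Each group is divided into at most three nonempty intervals called *options*. The upper ports are paired by a non-crossing perfect matching, and so are the lower ports. We call these pairs *arcs*.

A *valid selection* picks one option from each group so that no arc has both ends in picked options.

**Lemma 1.** *Deciding whether a valid selection exists is NP-hard.*

*Proof.* De Berg and Khosravi [5] proved that 3-SAT remains NP-complete when the input includes a plane drawing of the variable–clause graph of the following form. The variables lie on the $x$-axis, every clause is all-positive or all-negative, and these two kinds are drawn above and below the axis, respectively. After eliminating pure literals, every variable occurs with both signs.

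Shrink the vertices to points with distinct abscissae. Deform the axis by one thin spike per clause, so that it passes through every vertex. The resulting curve crosses the edges polynomially many times, and it cuts them into pieces. These pieces are the arcs, and their ends are the ports. There are three kinds of groups.

- A variable has the option *false*, containing the ends of its positive edges, and the option *true*, containing the ends of its negative edges.
- A clause has one option for each incident edge.
- A crossing has two options, one for each of its two ports.

Order the groups along the curve. Within a group, order the ports on each side as their pieces leave the curve. The relative order of upper and lower ports is free, so the options can be made intervals. Both matchings are non-crossing.

An edge with $r$ crossings consists of $r+1$ arcs. If both ends of the edge are picked, then $r+2$ of its ports are picked, so some arc has both ends picked. If one end is not picked, every crossing can pick the port facing that end, and then no arc has both ends picked. Hence a valid selection exists exactly when some assignment lets every clause pick a true literal. ∎

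### 2.2 The Station

Fix a selection instance and an integer $g\ge0$, which is used only in Section 5. We define decision trees $T(a,b)$. Informally, $a$ and $b$ count the colors still needed on levels $-1$ and $1$.

The tree $T(0,b)$ is a leaf of level $-1$, and $T(a,0)$ is a leaf of level $1$. Let $a,b\ge1$. Each occurrence of $T^-$ or $T^+$ below denotes a new tree $T(a-1,b)$ or $T(a,b-1)$, respectively, hung below a path of $g$ one-child forks.

- **Upper ports.** Let $U_0$ be a leaf of level $3$, and let $U_i=\langle2;T^+,U_{i-1}\rangle$. Each upper port gets its own tree $U_k$.
- **Lower ports.** Let $L_0$ be a leaf of level $-3$, and let $L_i=\langle-2;L_{i-1},T^-\rangle$. Each lower port gets its own tree $\langle0;L_k,T^+\rangle$.
- **Options.** The tree of an option joins the trees of its ports, in order, by a balanced tree of forks.
- **Groups.** For a group with option trees $O_1,\dots,O_q$, let $G_0=T^-$ and $G_j=\langle0;G_{j-1},O_j\rangle$. The tree of the group is $G_q$.

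The tree $T(a,b)$ joins the trees of the groups, in order, by a balanced tree of forks.

The *station* is $T(k,k)$. A subtree $T(a,b)$ with $a,b\ge1$ is a *copy*, and the trees $T(a-1,b)$ and $T(a,b-1)$ used to build it are its *successors*. We identify the ports of a copy with its leaves $U_0$ and $L_0$, and each copy has its own arcs. Leaves of levels $\pm1$ are called *inner*.

The leaves of a successor form an interval containing no port of the parent copy. So the upper arcs of all copies together are non-crossing, and the same holds for the lower arcs.

A copy has at most $m(k+2)$ successors, and copies are nested at most $2k$ deep. Thus the station has $(mk)^{O(k)}$ tests and leaves, and depth $O(k(k+\log m+g))$.

**Lemma 2.**

1. *If a valid selection exists, then under some $k$-coloring of the station every inner leaf has a rainbow trace, and every arc has an end with a rainbow trace.*
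2. *If no valid selection exists, then every red/blue coloring has a dead inner leaf or an arc with two dead ends.*

*Proof.* (1) Use the same valid selection in every copy $T(a,b)$, and color its tests as follows.

| Test | Option picked | Option not picked |
|---|---|---|
| root of $G_j$, for the option $O_j$ | $a$ | $b$ |
| root of $U_i$ | $b$ | $i$ |
| root of $\langle0;L_k,T^+\rangle$ | $b$ | $a$ |
| root of $L_i$ | $a$ | $i$ |

Every port of an unpicked option has a rainbow trace, and every arc has such an end.

The level-$1$ leaves of each $T^+$ are covered by a test of color $b$ of this copy. In a picked option, this is the test directly above $T^+$. In an unpicked option $O_j$, it is the root of $G_j$.

Similarly, the level-$(-1)$ leaves of each $T^-$ are covered by a test of color $a$. In a picked option, this is the test directly above $T^-$. In an unpicked option, it is the root of $\langle0;L_k,T^+\rangle$. For $T^-=G_0$, it is the root of $G_j$, where $O_j$ is the picked option.

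By induction on $a+b$, every level-$(-1)$ leaf of $T(a,b)$ sees the colors $[a]$, and every level-$1$ leaf sees $[b]$. Now take $a=b=k$.

(2) By Property 1, we may assume that the walk reaches no inner leaf. Consider a deepest copy that it reaches. The walk reaches no successor of this copy. Therefore it enters one option of each group and reaches all ports of that option. These options do not form a valid selection, so the walk reaches both ends of an arc. Both are dead. ∎

### 2.3 Analysis of the Gap

**Definition 2.** Let $p,q$ be leaves of decision trees whose tests are represented by disks. A *wire* between $p$ and $q$ is a set of additional disks and targets. Its targets lie only in its own disks and in disks of $\operatorname{tr}(p)\cup\operatorname{tr}(q)$, and it satisfies the following conditions.

- **(W1)** If $\operatorname{tr}(p)$ or $\operatorname{tr}(q)$ is rainbow, the disks of the wire can be $k$-colored so that all its targets are rainbow.
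- **(W2)** Under every red/blue coloring in which $p$ and $q$ are dead, some target of the wire is monochromatic.

An instance *implements* the station if it consists of a disk for every test, a target for every inner leaf, and a separate wire for every arc. The target of an inner leaf must lie in exactly the disks of its trace.

**Lemma 3 (Wiring with Unit Disks).** *For $g=0$, an instance of unit disks that implements the station can be constructed in time $2^{O(k^2(k+\log m))}$.*

**Lemma 4 (Wiring with Disks).** *For a suitable $g=O(k+\log m)$, an instance of disks that implements the station can be constructed in time $(mk)^{O(k)}$.*

We prove these lemmas in Sections 4 and 5, using real coordinates. In both constructions, every incidence and non-incidence holds with margin $2^{-\operatorname{poly}(k,\log m)}$. So the output can be rounded to rationals of $\operatorname{poly}(k,\log m)$ bits.

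*Proof of Theorems 1 and 2.* Consider an instance that implements the station. If a valid selection exists, Lemma 2(1) and (W1) give $\operatorname{opt}\ge k$. Otherwise Lemma 2(2) and (W2) give $\operatorname{opt}\le1$. Any approximation ratio below $k$ therefore decides the selection instance.

For fixed $k$, Lemma 3 takes polynomial time, which gives the NP-hardness. For $k=\lceil\log m\rceil+1$, it takes time $2^{O(\log^3m)}$, and $(\log n)^{1/3}=O(k)$. This proves Theorem 1.

For Theorem 2, start from a 3-SAT formula with $\nu$ variables. Lemma 1 gives a selection instance with $m=\nu^{O(1)}$. Apply Lemma 4 with $k=\lceil\sqrt\nu\,\rceil$. Then $n\le2^{O(k\log k)}$, so $\log n/\log\log n=O(k)$. For small $c$, the approximation algorithm would decide the formula in time $2^{O(\sqrt\nu\log\nu)}$, contrary to ETH. ∎

## 3 Tools for Constructing Wires

We first show that every decision tree can be drawn with unit disks in a thin vertical strip.

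Let $T$ have depth at most $D$, and fix a *scale* $0<\lambda\le1/100$. Put $s_d=\lambda\,100^{-d}$, and call $\mu=s_D^2/1000$ the *tolerance*. Give the root the offset $(0,0)$. The offset of a child of a node of depth $d$ is the offset of that node plus

- $(-s_d,\tfrac23s_d^2)$ for the lower child of a test, and $(s_d,-\tfrac23s_d^2)$ for its upper child;
- $(-s_d,0)$ for the left or only child of a fork, and $(s_d,0)$ for its right child.

A test or leaf of level $\ell$ with offset $(x,y)$ is placed at $(x,\ell+y)$. Each test is the center of a unit disk.

For a unit vector $u$, call a point set *$u$-flat* if its diameter is at most $1$ and $|w\cdot u|\le0.4|w|^2$ for every difference $w$ of two of its points.

**Lemma 5.** *This drawing has the following properties.*

1. *Every test or leaf of level $\ell$ is within $2\lambda$ of $(0,\ell)$, and its height is within $\lambda^2$ of $\ell$.*
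2. *A point within $\mu$ of a leaf $z$ lies in exactly the disks of $\operatorname{tr}(z)$.*
3. *The abscissae of the leaves increase from left to right, with gaps at least $s_D$.*
4. *Let $u$ be a unit vector within $\mu$ of $(0,\pm1)$. Replace each leaf $z$ of one level by finitely many points within $\mu/2$ of $z$, on the line through $z$ perpendicular to $u$. The resulting set is $u$-flat.*

*Proof.* Summing geometric series gives (1). Consider a node of depth $d$, and put $s=s_d$. Within the subtree of one of its children, offsets differ from that of the child by at most $s/99$ horizontally and $s^2/10^4$ vertically. So the offsets of nodes below different children satisfy
$$|\Delta x|\ge1.97s,\qquad|\Delta y|\le1.34s^2\le0.35(\Delta x)^2.\tag{1}$$
This gives (3).

For (2), consider a test $v$ and a leaf $z$. They are far apart unless their levels differ by one. In that case write their vertical distance as $1+\eta$, so that
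$$|v-z|^2-1=(\Delta x)^2+2\eta+\eta^2.$$
Let $s=s_d$, where $d$ is the depth of their lowest common ancestor. There are three cases.

- If $v$ covers $z$, then $(\Delta x)^2\le1.03s^2$ and $-0.67s^2\le\eta\le-0.66s^2$. The expression is below $-s^2/4$.
- If $v$ is an ancestor of $z$ but does not cover it, then $\eta>0$. The expression exceeds $0.97s^2$.
- Otherwise, inequality (1) shows that the expression is at least $1.2s^2$.

Hence $|v-z|-1$ has the correct sign, and its absolute value is at least $s_D^2/9>\mu$.

For (4), two points from the same leaf have $w\cdot u=0$. Now take points from two leaves whose difference is $w_0$. By inequality (1), $|w\cdot u|\le0.35|w_0|^2+2\mu\le0.36|w_0|^2$. Also $|w|\ge0.99|w_0|$, which gives the bound. ∎

The next lemma shows that diverging chains of unit disks, started from a flat set, do not cover each other's targets.

**Lemma 6.** *Let $X$ be $u$-flat, with pairwise distances at least $\sigma$. Assign to each $p\in X$ a unit vector $u_p$ within $\sigma/20$ of $u$. Suppose that, along the axis perpendicular to $u$, the coordinate of $u_p$ is a nondecreasing function of the coordinate of $p$. Then for distinct $p,q\in X$ and distinct integers $i,j\ge0$,*
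$$|(p+iu_p)-(q+ju_q)|\ge1+\sigma^2/25.$$

*Proof.* Put $w=p-q$, and assume by symmetry that $d=i-j\ge1$. We have $|w\cdot u_p|\le0.45|w|^2$. The vector $w$, and the vector $u_p-u_q$ if it is nonzero, are within $30^\circ$ of the same direction perpendicular to $u$. Hence $w\cdot(u_p-u_q)\ge0$. Also $u_p\cdot(u_p-u_q)\ge0$. Therefore
$$|w+du_p+j(u_p-u_q)|^2\ \ge\ |w+du_p|^2\ \ge\ d^2-0.9d|w|^2+|w|^2\ \ge\ 1+0.1\sigma^2.$$
Taking square roots completes the proof. ∎

We now define the decision trees used in wires. Fix an even level $\ell$. Let $H(0,b)$ be a leaf of level $\ell-1$, let $H(a,0)$ be a leaf of level $\ell+1$, and for $a,b\ge1$ let
$$H(a,b)=\langle\ell;H(a-1,b),H(a,b-1)\rangle.$$
The *switch* of level $\ell$ is $H(k,k)$. Its depth is less than $2k$. It has the same number $M<4^k$ of *lower leaves* (level $\ell-1$) and *upper leaves* (level $\ell+1$). Coloring the root of each $H(a,b)$ by $a$ makes all lower traces rainbow. Coloring it by $b$ makes all upper traces rainbow.

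For odd $i\le j$, define the *rod* $R[i,j]$ as follows. If $i=j$, it is a leaf of level $i$. Otherwise choose an even $\ell$ with $i<\ell<j$ and take a switch of level $\ell$. Replace each lower leaf by a rod $R[i,\ell-1]$ and each upper leaf by a rod $R[\ell+1,j]$.

Except possibly at the top switch, we take $\ell$ nearest to $(i+j)/2$. With $h=(j-i)/2\ge1$, the rod has depth $O(k\log(2h))$ and size $(2h)^{O(k)}$.

In a wire, all leaves of a rod are targets. We say that $R[i,j]$, with $i<j$, *joins* two leaves $p$ and $q$ of other trees if both of the following hold.

- Each leaf $z$ of the rod lies in exactly the disks of $\operatorname{tr}(z)$, together with $\operatorname{tr}(p)$ if its level is $i$, and $\operatorname{tr}(q)$ if its level is $j$.
- The number $h$ is even exactly when the levels of $p$ and $q$ have the same color.

**Lemma 7.** *A rod that joins $p$ and $q$ is a wire between them.*

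*Proof.* For (W1), suppose that $\operatorname{tr}(p)$ is rainbow; the other case is symmetric. Color every switch so that its upper traces are rainbow. Targets of level $i$ are rainbow because of $\operatorname{tr}(p)$.

Follow the path from the root to a leaf of level $t>i$. The left end of the current interval changes only at an upper leaf of a switch, and it then becomes the level of that leaf. So the path passes through an upper leaf of a switch of level $t-1$. This switch supplies all $k$ colors.

For (W2), interchange the colors of the rod's levels if necessary, so that level $i$ has the color of the level of $p$. By the parity condition, level $j$ then has the color of the level of $q$. Property 1 gives a dead leaf of the rod, and its target is monochromatic. ∎

Finally, a rod of unit disks can be bent slightly at its top switch.

**Lemma 8.** *Let $0<\varepsilon\le1/10$, let $o$ be a point, and let $u,u'$ be unit vectors with $|u-u'|\le\varepsilon^2\,10^{-11k}$. Let $a,b$ be odd positive integers. The rod $R[-a,b]$ with top switch of level $0$ can be drawn with unit disks so that:*

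- *every leaf lies in exactly the disks of its trace;*
- *every node of level $\ell$ is within $\varepsilon$ of $o+\ell u$ if $\ell\le0$, and of $o+\ell u'$ if $\ell\ge0$.*

*Proof.* Draw the top switch with scale $\varepsilon/10$, depth bound $D=2k$, origin $o$ and vertical direction $u$. Its tolerance $\mu$ is at least $|u-u'|$.

Draw each sub-rod with scale $\mu/4$, along a ray starting at the leaf that it replaces. The ray has direction $-u$ for a lower leaf and $u'$ for an upper leaf. Every node is within $\mu/2$ of a point at integer distance along its ray. This distance is even for leaves and odd for tests. The required positions follow.

By Lemma 5(2), incidences are correct within each sub-rod, and between the top switch and the leaves of levels $\pm1$. For different sub-rods on the same side, Lemmas 5(4) and 6 put each center of one at distance at least $1+s_D^2/25-\mu>1$ from each leaf of the other. In all remaining pairs, the levels differ by at least three. ∎

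## 4 Sensor-Cover for Unit Disks

In this section we prove Lemma 3. The wire of an upper arc must leave the station upwards and return downwards. We build it from rods and switches, turning slightly at every switch. We first lay out this structure as a plane graph, and then enlarge the drawing until disks can be inserted.

Put $Q=2^{k(k+\log m)}$. Call a positive number *moderate* if it lies between $Q^{-O(1)}$ and $Q^{O(1)}$.

### 4.1 Cables

A *cable of order $0$* between $p$ and $q$ is a rod that joins them. A *cable of order $t$* consists of a new switch of level $0$, called a *joint*, and $2M$ cables of order $t-1$. One of these runs from $p$ to each lower leaf of the joint, and one runs from each upper leaf to $q$. The leaves of a joint are not themselves targets.

**Claim 1.** *A cable is a wire.*

*Proof.* Use induction on $t$, starting from Lemma 7. If $\operatorname{tr}(p)$ is rainbow, make the upper traces of the joint rainbow. Then each smaller cable has an end with a rainbow trace. The case of $\operatorname{tr}(q)$ is symmetric. If $p$ and $q$ are dead, Property 1 gives a dead leaf of the joint. The smaller cable at that leaf has two dead ends. ∎

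Unfolding the recursion gives the following description. A cable of order $t$ has $2^t$ consecutive *stages*. Stage $i$ has one rod $(i,\omega)$ for each word $\omega\in[M]^t$. For $1\le i<2^t$, write $i$ as an odd multiple of $2^{t-r}$. Between stages $i$ and $i+1$ there is one joint $(i,\pi)$ for each $\pi\in[M]^{r-1}$. If $\pi$ is a prefix of $\omega$, then the rods $(i,\omega)$ and $(i+1,\omega)$ are attached to this joint, at its $\omega_r$-th lower and upper leaf from the left, respectively.

Call the station and the joints *hubs*. We draw them with scale $1/100$. The tolerance $\mu_S$ of the station is moderate, and the tolerance of a joint is $\mu_J=2^{-O(k)}$. Choose $t=O(k)$ so that a half-turn divided into $2^t-2$ equal angles gives angles of at most $\mu_J/2$. Use a cable of order $t$ for each arc. Since $M^t=2^{O(k^2)}$, the total number of rods is moderate, and so are
$$\sigma=\min(\mu_S,\mu_J)/M^t,\qquad\varepsilon=\sigma^2/100,\qquad\alpha=\varepsilon^2\,10^{-11k}.$$

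### 4.2 Drawing the Cables

**Step 1: A guide for each arc.** Number the upper ports of the station $1,\dots,N$ from left to right, and put $Y=4N/\alpha$. The *guide* of an arc $\{j,j'\}$, with $j<j'$, is a polygon $q_0,q_1,\dots,q_{2^t}$. Both $q_0$ and $q_{2^t}$ are the origin. The other vertices are equally spaced on the upper semicircle from $(j,Y)$ to $(j',Y)$, including its ends. Lower arcs are treated symmetrically.

Let $d_i$ be the unit direction of $q_{i-1}q_i$. The first and last directions are within $\alpha/4$ of vertical, and $|d_{i+1}-d_i|\le\mu_J$.

Above height $Y$, the guides are halves of homothetic regular polygons. Their diameters have distinct integer endpoints and are nested or disjoint, because the arcs do not cross. So these parts are at distance at least $1/2$ from each other. Below height $Y$, the guides consist of segments from the origin to distinct points $(j,Y)$. Hence different guides meet only at the origin, the angles there are moderate, and disjoint guide edges are at moderate distance.

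**Step 2: A plane graph.** Let $\nu_i$ be the unit normal to the right of $d_i$. For a word $\omega$, put $\operatorname{val}(\omega)=\sum_r(\omega_r-1)M^{-r}$. Let $\delta>0$ be small. We create three kinds of vertices:

- the origin, for the station;
- the point $q_i+\delta\operatorname{val}(\pi)\nu_i$, for the joint $(i,\pi)$;
- the point $\tfrac12(q_{i-1}+q_i)+\delta\operatorname{val}(\omega)\nu_i$, called the *bend* of the rod $(i,\omega)$.

Connect each bend by straight edges to the two hubs of its rod.

**Claim 2.** *There is a moderate $\delta$ for which the following hold.*

1. *Edges with no common vertex are at moderate distance. So are an edge and a vertex that is not one of its ends.*
2. *Each edge of stage $i$, oriented along the guide, has direction within $\alpha/4$ of $d_i$.*
3. *The edges on one side of a hub form moderate angles with each other. Their left-to-right order agrees with that of the leaves to which their rods are attached.*

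*Proof.* The vertices of a cable lie on transversal segments of length $\delta$ at the vertices and edge midpoints of its guide. At the origin the transversal is a single point. Each edge connects consecutive transversals. Taking $\delta$ small compared with $\alpha$, and with the distances and angles of Step 1, gives (2). It also reduces (1) and (3) to edges that meet a common transversal of one guide, at the same end of the guide if that transversal is the origin.

On each transversal, the position used by the rod $(i,\omega)$ is nondecreasing in the lexicographic order of $\omega$. At a midpoint it is strictly increasing. Distinct positions differ by at least $\delta M^{-t}$.

So edges between the same two transversals keep their order. They are at moderate distance if they share no hub, and form a moderate angle if they do. Edges on opposite sides of a transversal are nearly perpendicular to it, so their distance is at least half the distance between their ends on it.

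Finally, among words with a given prefix of length $r-1$, the letter $\omega_r$ is nondecreasing in lexicographic order. This gives the order in (3) at a joint. At the station, the order follows from the numbering of the ports. ∎

**Step 3: Inserting the disks.** Enlarge the graph by a factor $L$, chosen below. Draw the station at the origin. Draw each joint $(i,\pi)$ at its vertex, with vertical direction $d_i$.

Give each side of a hub an outward direction $u$. For the station these are $(0,\pm1)$. For the joint $(i,\pi)$ they are $-d_i$ on the lower side and $d_{i+1}$ on the upper side.

At most $M^t$ rods are attached to a leaf. Replace the leaf by evenly spaced points as in Lemma 5(4), one for each rod. We call these points *sockets*. The sockets on one side are $u$-flat and have pairwise distances at least $\sigma$. Assign them to the rods in the left-to-right order of Claim 2(3).

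Next we adjust lengths. Consider a rod with sockets $p,q$ and bend $o^*$. Choose odd integers
$$a\in[\,|p-o^*|,\ |p-o^*|+2\,],\qquad b\in[\,|q-o^*|,\ |q-o^*|+4\,]$$
such that $(a+b)/2$ has the parity needed for joining. For large $L$ we have $a+b\ge|p-q|\ge|a-b|$. So there is a point $o$ with $|p-o|=a$ and $|q-o|=b$, on the same closed side of the line $pq$ as $o^*$.

Put $\Lambda=|p-q|$. The coordinate of $o$ along $pq$ is $x=(a^2-b^2+\Lambda^2)/(2\Lambda)$, which differs from that of $o^*$ by $O(1)$. Its squared distance from the line is $a^2-x^2$, which differs from that of $o^*$ by $O(\Lambda)$. Thus $|o-o^*|=O(\sqrt\Lambda)\le\sqrt L\,Q^{O(1)}$.

The distances in Claim 2 grow linearly in $L$. So for a large moderate $L$, the segments $po$ and $oq$ of all rods satisfy the following.

- Two segments with no common hub or bend are more than $10$ apart. So are two hubs, and a segment and a hub to which it is not attached.
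- Each segment of stage $i$ has direction within $\alpha/2$ of $d_i$.
- On each side of a hub, the outgoing directions keep their order. They are within $\alpha\le\sigma/20$ of the outward direction.

Draw each rod along $p,o,q$ by Lemma 8, with our value of $\varepsilon$.

### 4.3 Correctness of the Wiring

**Claim 3.** *Every rod joins the intended leaves, and every inner target lies in exactly the disks of its trace.*

*Proof.* Incidences inside one rod, and inside the station, are correct by Lemmas 8 and 5. By Step 3, it remains to consider a single hub and the halves of rods attached to it.

The end targets of a rod are within $\varepsilon$ of their socket, hence within the hub's tolerance of their leaf. Among the disks of the hub, they lie in exactly the trace of that leaf.

Consider two half-rods on the same side. Their targets are within $\varepsilon$ of points at even distance from their sockets along their segments. Their centers are within $\varepsilon$ of points at odd distance. By Lemma 6, a target of one is at distance at least $1+\sigma^2/25-2\varepsilon>1$ from a center of the other.

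For the remaining pairs, measure height along the hub's vertical axis. Put $e=3$ for the station and $e=1$ for a joint. The hub's centers have absolute height at most $e-0.9$, and the station's inner targets have absolute height at most $1.1$. On the upper side, end targets of rods have height at least $e-0.1$, centers at least $e+0.8$, and other targets at least $e+1.8$. The lower side is symmetric. So every remaining center–target pair differs in height by more than $1$. ∎

By Claims 1 and 3, the instance implements the station. There are $Q^{O(1)}$ rods. Each has length $Q^{O(1)}$, and hence size $Q^{O(k)}$. The construction takes time $Q^{O(k)}=2^{O(k^2(k+\log m))}$. This proves Lemma 3.

## 5 Sensor-Cover for Disks of Arbitrary Radii

We now prove Lemma 4. With arbitrary radii, a Möbius transformation bends a rod into a semicircle, so cables are not needed. To keep the rods short, we use the parameter $g$ to shrink each successor until it fits between the wires of its parent. We describe the upper wires; the lower ones are symmetric.

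**Step 1: A semicircular chain.** Identify the plane with $\mathbb C$. For even $h\ge2$, let $K$ be the chain of unit disks centered at the odd integers in $(-h,h)$. Put
$$\psi(z)=\frac{z+ih}{h+iz},\qquad\text{so that}\qquad|\psi'(z)|=\frac{2h}{|h+iz|^2},\qquad\operatorname{Im}\psi(z)=\frac{h^2-|z|^2}{|h+iz|^2}.$$
This map sends $[-h,h]$ to the upper unit semicircle, with $\psi(\pm h)=\pm1$. Its pole lies outside $K$, and $|\psi'|\le8/h$ on $K$. So $\psi(K)$ is a chain of disks within $8/h$ of the semicircle.

**Claim 4.** *For $0<\eta\le1$, a point of $\psi(K)$ at distance at least $\eta$ from both $\pm1$ has height at least $\eta^2/(256h)$.*

*Proof.* On $K$ we have $|h+iz|^2\le4h^2$. If $z=h+\zeta$ lies in the last disk, then $-2\operatorname{Re}\zeta\ge|\zeta|^2$. Hence $h^2-|z|^2\ge(h-1)|\zeta|^2$, while $|\zeta|\ge h\eta/8$. The first disk is symmetric. In the other disks $|z|\le h-2$, so $h^2-|z|^2\ge4h-4$. The bound follows in each case. ∎

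**Step 2: Disjoint chains.** In the drawing of the station, write the abscissa of a node $v$ as $\lambda\xi_v$. The number $\xi_v$ does not depend on $\lambda$. For an arc $\{p,q\}$ with $\xi_p<\xi_q$, scale and translate $\psi(K)$ so that its ends are the real points $\xi_p$ and $\xi_q$. Call the result the *chain* of the arc.

Let $\tau$ be a copy whose root has depth $d$ and coordinate $\xi_\tau$. Put $\rho_\tau=100^{-d}$. All nodes of $\tau$ have coordinates within $1.02\rho_\tau$ of $\xi_\tau$. Inequality (1) gives two bounds, neither of which depends on $g$.

- Two ports of $\tau$ have their lowest common ancestor within depth $O(\log m)$ of the root of $\tau$. So they are at least $\gamma\rho_\tau$ apart, where $\gamma=m^{-O(1)}$.
- The root of a successor is at least $\gamma'\rho_\tau$ from every port of $\tau$ and from the root of every other successor, where $\gamma'=2^{-O(k+\log m)}$.

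We take $\gamma,\gamma'\le1$, and let $h$ be the least even integer that is at least $40/\gamma$. The arcs of $\tau$ do not cross, so their semicircles are at least $\gamma\rho_\tau$ apart. Their chains are therefore at least $\gamma\rho_\tau/2$ apart. They lie in the ball $B_\tau$ of radius $2\rho_\tau$ about $\xi_\tau$.

Let $\tau'$ be a successor. A chain point within $\gamma'\rho_\tau/2$ of $\xi_{\tau'}$ is at least that far from the ends of its chain, so Claim 4 bounds its height from below. Thus $\xi_{\tau'}$ is at least $\beta\rho_\tau$ from every chain of $\tau$, for some $\beta=2^{-O(k+\log m)}$ with $\beta\le\gamma'$.

Choose $g=O(k+\log m)$ with $100^{-g}\le\beta/10$. Then $\rho_{\tau'}\le\beta\rho_\tau/10$. The balls of the successors lie inside $B_\tau$, and they are at least $\beta\rho_\tau/2$ from each other and from the chains of $\tau$.

By induction, any two chains of the station are at distance at least some $\kappa=2^{-O(k(k+\log m))}$. By Claim 4 we may decrease $\kappa$, keeping this form, so that all contact points between consecutive disks of a chain have height at least $\kappa$.

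**Step 3: Replacing chains by rods.** Draw the station with scale $\lambda=\kappa/C$, for a large absolute constant $C$. Let $\mu\le\lambda^2$ be its tolerance.

For each arc $\{p,q\}$, draw the rod $R[1,2h+1]$ with scale $\mu/100$, along the segment $[-h,h]$. Apply $\psi$. Then apply the orientation-preserving similarity that takes $-1$ and $1$ to the positions of $p$ and $q$. These maps take the disks to disks and preserve all incidences inside the rod. The end targets land within $\mu$ of $p$ and $q$, so they lie in the correct disks of the station.

The ports have height $3+O(\lambda^2)$. So each rod is within $O(\lambda^2)$ of its chain, scaled by $\lambda$ and raised to height $3$. For large $C$ this error is small compared with $\lambda\kappa$, which has three consequences.

- Different rods are disjoint.
- Targets of a rod other than its end targets lie above height $3+\lambda\kappa/2$, whereas all disks of the station lie below height $3+\lambda^2$.
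- Disks of rods lie above height $2$, so they contain no inner target.

Finally, $h$ is even and the two ports have the same level. So each rod joins its ports, and it is a wire by Lemma 7. There are $(mk)^{O(k)}$ rods, each of size $(2h)^{O(k)}=m^{O(k)}$. This proves Lemma 4.

## 6 Domatic-Partition for Disk Graphs

*Proof of Theorem 3.* Take an instance $(\mathcal P,\mathscr S)$ from Lemma 3 or Lemma 4. Add a small disk centered at each target. For each $S\in\mathscr S$, also add $k$ small disks that share a point of $S\setminus\mathcal P$.

Give all new disks the same radius. Choose it so small that the disk of a target meets only the members of $\mathscr S$ that contain the target. A radius of polynomial bit length suffices. The intersection graph has at most $(k+1)n$ vertices. For Lemma 3, it uses only two radii.

Suppose that $\operatorname{opt}\ge k$. Color $\mathscr S$ so that all targets are rainbow. Give the $k$ small disks of each $S$ distinct colors, and color the target disks arbitrarily. Every closed neighborhood is now rainbow, so the domatic number is at least $k$.

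Conversely, let $D_1,\dots,D_4$ be disjoint dominating sets. The disk of a target belongs to at most one of them. So at least three of them contain a member of $\mathscr S$ that covers this target. Hence $(D_1\cup D_2)\cap\mathscr S$ and $(D_3\cup D_4)\cap\mathscr S$ are disjoint covers. Thus $\operatorname{opt}\le1$ forces the domatic number to be at most $3$.

The choices of $k$ in Section 2.3 now give both assertions. ∎

## 7 Concluding Remarks

For disks, one minimum cover or dominating set can be approximated arbitrarily well. We have shown that packing such sets is nearly as hard as in arbitrary set systems. The hardness comes from requiring an integral partition. If covers may share disks fractionally, LP duality turns the constant-factor rounding for weighted disk cover [9] into a constant-factor approximation.

Two gaps remain. For arbitrary disks, the best possible ratio lies between $\log n/\log\log n$ and $\log n$. For unit disks, our lower bound is only $(\log n)^{1/3}$, and the main loss comes from turning the wires. It would be interesting to know whether an algorithm can exploit this rigidity to achieve a ratio of $(\log n)^{1-\Omega(1)}$. The problem for homothets of a convex polygon, such as arbitrary squares, is also left open.
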